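\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb{F}}

\begin{document}

\title[Szemer\'edi's function for long progressions]{Exact values of Szemer\'edi's function up to the square-root threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B25; Secondary 05D10, 11T06}
\keywords{Arithmetic progressions, hitting sets, mixed van der Waerden numbers, permutation polynomials}

\begin{abstract}
Let $r_k(N)$ be the largest size of a subset of $\{1,\dots,N\}$ with no $k$-term arithmetic progression. Work of Landman, Robertson and Culver gives $r_k(N)$ exactly when $N$ is at most about $k^{5/4}$. For large $k$ we extend this to $N\leq p(k-1)$, where $p$ is the largest prime not exceeding $k$, leaving out only $O(k/\log k)$ values of $N$, all below $k^{3/2}$. We also show that $p(k-1)$ is the point at which the behaviour of $r_k$ changes, and we estimate $r_k$ on an interval beyond this point. For instance, there is $c>0$ such that for every large prime $p$ we have
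\[
r_p(N)=(p-1)^2\qquad\text{whenever}\quad p^2-p\leq N\leq p^2-p+cp/\log p .
\]
The main tool is a stability theorem: a set that meets every $k$-term progression, and is not much larger than $N/k$, contains an arithmetic progression that crosses almost the whole interval.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The problem of determining $r_k(N)$, the largest size of a subset of $[N]=\{1,\dots,N\}$ without $k$-term arithmetic progressions, goes back to Erd\H{o}s and Tur\'an \cite{ET}. When $k$ is as large as a power of $N$, the extremal sets fill almost all of $[N]$, and it is more convenient to work with their complements. We call $A\subseteq[N]$ a \emph{hitting set} if it meets every $k$-term progression (of positive difference) in $[N]$. Following Brown and Freedman \cite{BF}, we write
\[
f(N,k):=N-r_k(N)
\]
for the least size of a hitting set. Disjoint blocks of consecutive integers give $f(N,k)\geq\lfloor N/k\rfloor$.

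Throughout the paper, $p$ denotes the largest prime not exceeding $k$. If $N\leq p(k-1)$, then every $k$-term progression in $[N]$ has difference less than $p$, so the multiples of $p$ form a hitting set. This gives $f(N,k)$ asymptotically in that range. Exact values were obtained by Landman, Robertson and Culver \cite{LRC}, in the equivalent language of the mixed van der Waerden numbers $w(k,2,\dots,2)$. Their general formula requires $k$ to be at least roughly the fourth power of the number of colours, which corresponds to $N\leq k^{5/4+o(1)}$.

For larger $N$ the multiples of $p$ no longer suffice. Truss \cite{Truss} showed that $k+\frac12\sqrt k-2<f(k^2,k)\leq(2+o(1))k$, and recently Korsky proved the following \cite[Theorems 1.1 and 1.2]{Korsky}.

\begin{theorem}[Korsky]\label{thm:korsky}
We have $f(k^2,k)\geq k+k^{1-o(1)}$. For prime $k$ we have $f(k^2,k)\leq 2k-(\sqrt2-o(1))\sqrt{k/\log k}$.
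\end{theorem}

These results leave open the exact value of $f(N,k)$ in most of the range $N\leq p(k-1)$, as well as the way in which the excess seen at $N=k^2$ sets in. Our first result concerns the former question.

\begin{theorem}\label{thm:main}
Let $k$ be sufficiently large, let $2k\leq N\leq p(k-1)$, and let $m$ be the largest integer $m\leq k$ that has no prime factor $\leq N/k$. Suppose that
\begin{equation}\label{eq:hyp}
\text{there is no prime }\ell\leq\sqrt k\text{ with }\ell(k-1)<N<\ell k .
\end{equation}
Then
\begin{equation}\label{eq:main}
f(N,k)=\Big\lceil\frac{N-2k+1}{m}\Big\rceil+1,
\end{equation}
unless $m=k-1$ and $N\equiv1\pmod m$, in which case $f(N,k)$ is greater by exactly $1$.
\end{theorem}

\noindent Condition \eqref{eq:hyp} excludes $O(k/\log k)$ values of $N$, and for these we still prove that the right side of \eqref{eq:main} is a lower bound. When $N\geq k^{3/2}$, the condition holds automatically and $m=p$.

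\begin{example}
Let $k$ be large and composite, and let $N=p(k-1)$. Then $\lfloor N/k\rfloor=p-1$, whereas Theorem \ref{thm:main} gives $f(N,k)=k-2$. So the error in the block bound is $k-p-1$, and as $k$ varies this error reproduces the gaps between primes.
\end{example}

Up to $N=p(k-1)$, the function $f$ increases once in about $k$ steps. Our second result shows that from this point it starts to increase at almost every step.

\begin{theorem}\label{thm:jump}
There is $c>0$ such that the following holds for all sufficiently large $k$. Let $g=k-p$ and let $R$ be an integer with $0\leq R\leq ck/\log k$. Then
\[
f\big(p(k-1)+R,\,k\big)=k+R+O\Big(1+\frac{g(R+g)\log k}{k}\Big).
\]
If $k=p$ is prime, then $f\big(p(p-1)+R,\,p\big)=p-1+R$.
\end{theorem}

\noindent The last statement says that $r_p$ is constant, equal to $(p-1)^2$, on an interval of length $cp/\log p$. By the upper bound in Theorem \ref{thm:korsky}, this length is best possible up to a factor $O(\log p)$. Since $g\leq k^{0.525}$ for large $k$, Theorem \ref{thm:jump} also gives $f(k^2,k)\geq k+\Omega(k/\log k)$ as a by-product.\footnote{The acknowledgements in \cite{Korsky} report an unpublished argument claiming $k+\Omega\big(k(\log\log k/\log k)^2\big)$.} Our method does not reach Korsky's conjecture that $f(k^2,k)=(2-o(1))k$; see Section \ref{sec:remarks}.

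Both theorems are deduced in Section \ref{sec:stab} from a stability result, Theorem \ref{thm:stab}. Its proof starts from an observation of Korsky \cite[\S2]{Korsky}: along a stretch where a hitting set is as sparse as possible, its elements are consecutive values of a polynomial of small degree. The divisibility argument behind this is that of Hall \cite{Hall} and Ruzsa \cite{Ruzsa} for congruence-preserving sequences. The new step is to show that such a polynomial \emph{propagates without loss}, in the sense that its next value must again lie in the set. We do this in Section \ref{sec:poly}, combining Wan's bound on value sets \cite{Wan} with a count of prime divisors in the spirit of the larger sieve \cite{Gal}. In Section \ref{sec:extend} the same count carries the resulting progression towards both ends of $[N]$. The results that we quote are stated in Appendix \ref{app}.

\section{A stability result for small hitting sets}\label{sec:stab}

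\noindent We measure the efficiency of a hitting set by its gaps.

\begin{defn}[Deficiency]
Let $A=\{a_1<\dots<a_n\}\subseteq[N]$ be a hitting set, and put $a_0=0$ and $a_{n+1}=N+1$. For $0\leq i\leq n$, the \emph{deficiency} of the $i$-th gap is $e_i=k-(a_{i+1}-a_i)$. The \emph{total deficiency} is
\begin{equation}\label{eq:E}
E=e_0+\dots+e_n=(n+1)k-(N+1).
\end{equation}
For $1\leq u\leq v\leq n$, we call $a_u,\dots,a_v$ a \emph{tight run} if $e_{u-1}+\dots+e_v<k$.
\end{defn}

\noindent Each $e_i$ is non-negative, because $A$ meets every block of $k$ consecutive integers in $[N]$. We keep this notation for the rest of the paper.

\begin{theorem}[Stability]\label{thm:stab}
Let $k$ be sufficiently large, let $k^{4/3}\leq N\leq k^2$, and let $A\subseteq[N]$ be a hitting set of size $n$ with $E\leq10^{-4}\,kn/\log k$. Then $A$ contains an arithmetic progression $Q$, of difference $q\in[k-10E/n,\,k]$, such that
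\[
\min Q\leq q+Z\qquad\text{and}\qquad\max Q\geq N+1-q-Z,
\]
where $Z=200\,(k-q)(1+E/k)\log k$.
\end{theorem}

\noindent The conclusion implies that $|Q|\geq(N+1-2Z)/k-1$, so by \eqref{eq:E} we have
\begin{equation}\label{eq:rest}
|A\setminus Q|\leq(E+2Z)/k .
\end{equation}
We prove Theorem \ref{thm:stab} in the next two sections. Here we use it to derive the main results.

\subsection{Some elementary lemmas}\hfill

\noindent The first lemma is a variant of \cite[Lemma 2.1]{Korsky}.

\begin{lemma}\label{lem:tight}
Any $d$ consecutive elements of a tight run are distinct modulo $d$. If $a_i$ and $a_{i+d}$ both belong to the run, then $a_{i+d}\equiv a_i\pmod d$.
\end{lemma}

\begin{proof}
If $a_i,\dots,a_{i+d-1}$ lie in the run, then $a_{i+d}-a_{i-1}>dk$. So there are $dk$ consecutive integers strictly between $a_{i-1}$ and $a_{i+d}$. They split into $d$ progressions of length $k$ and difference $d$, one in each class modulo $d$, and each progression contains one of $a_i,\dots,a_{i+d-1}$. This proves the first claim. For the second, compare the complete residue systems $a_i,\dots,a_{i+d-1}$ and $a_{i+1},\dots,a_{i+d}$.
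\end{proof}

\begin{lemma}\label{lem:class}
If $2\leq\ell\leq N/k$, then a hitting set has at least $N/(4k)$ elements outside any given class modulo $\ell$.
\end{lemma}

\begin{proof}
Each of the other $\ell-1\geq\ell/2$ classes contains $\lfloor N/(\ell k)\rfloor\geq N/(2\ell k)$ disjoint $k$-term progressions in $[N]$.
\end{proof}

The upper bound in Theorem \ref{thm:main} comes from a residue class with its ends trimmed. This is in essence the construction of \cite{LRC}.

\begin{lemma}\label{lem:upper}
Let $N\geq2k$, and let $m\in(k/2,k]$ be an integer with no prime factor $\leq(N-1)/(k-1)$. Put $F=\lceil(N-2k+1)/m\rceil+1$ and $B=\{k+jm:0\leq j<F\}$. Then $B$ is a hitting set, except possibly when $m=k-1$ and $N\equiv1\pmod m$. In that case $B\cup\{1\}$ is a hitting set.
\end{lemma}

\begin{proof}
We have $N-k+1\leq\max B\leq N$. Since $2m>k$, the only elements of $[N]\setminus B$ that can be congruent to $k$ modulo $m$ are $y=k-m$ and $y'=k+Fm$. They satisfy $y-1=k-m-1$ and $N-y'\leq k-m-1$.

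Suppose that a $k$-term progression $T\subseteq[N]$ of difference $d$ misses $B$. As $d$ is coprime to $m$, the progression meets the class of $k$ modulo $m$, so it contains $y$ or $y'$. If $y\in T$, then at most $k-m-1$ terms of $T$ precede $y$. Hence $y+md\in T$, which forces $y+md=y'$. Similarly, if $y'\in T$ then $y'-md$ lies in $T$ and equals $y$. In either case $T$ contains both points, and $d=F+1\geq3$.

Now $T$ has $k-1-m$ steps outside $[y,y']$, so
\[
0\leq(k-1-m)\,d\leq(y-1)+(N-y')\leq2(k-1-m).
\]
It follows that $m=k-1$, $y=1$ and $y'=N$. Thus $N\equiv1\pmod m$ and $1\in T$.
\end{proof}

\subsection{Exact values below the threshold}\hfill

\noindent The lower bound rests on the following statement, which does not use \eqref{eq:hyp}. Its first case is elementary and includes the regime treated in \cite{LRC}.

\begin{proposition}\label{prop:equality}
Let $k$ be sufficiently large, let $2k\leq N\leq p(k-1)$, and let $m$ be as in Theorem \ref{thm:main}. If a hitting set $A$ of size $n$ satisfies $E\leq(n-1)(k-m)$, then equality holds, and $A$ is the progression of difference $m$ from $k$ to $N+1-k$.
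\end{proposition}

\begin{proof}
It suffices to show that $a_{i+1}-a_i\leq m$ for $1\leq i<n$. Indeed, the hypothesis then forces $e_0=e_n=0$, and $e_i=k-m$ for all other $i$.

\emph{Case 1: $E<k$.} The whole of $A$ is a tight run. Every prime $\ell\leq N/k$ is at most $n$, so $a_i$ and $a_{i+1}$ lie in some block of $\ell$ consecutive elements of $A$. By Lemma \ref{lem:tight}, $\ell$ does not divide $a_{i+1}-a_i$. Hence $a_{i+1}-a_i\leq m$.

\emph{Case 2: $E\geq k$.} Since $p>N/k$ we have $m\geq p$, so $k-m\leq k^{0.525}$ by Theorem \ref{thm:BHP}. Therefore $E\leq nk^{0.525}$ and $n\geq k^{0.475}$. By \eqref{eq:E} we have $N+1\geq(n+1)m$, whence $N\geq k^{4/3}$ and $n\leq2N/k\leq2k$.

We may thus apply Theorem \ref{thm:stab}. With $h=k-q$, it gives $h\leq10k^{0.525}$ and $Z=O(k^{1.05}\log k)$. So $\min Q$ and $N+1-\max Q$ are at most $k^{1.06}$, and \eqref{eq:rest} gives $|A\setminus Q|=o(N/k)$. By Lemma \ref{lem:class}, the difference $q$ has no prime factor $\leq N/k$. Hence $q\leq m$, and $E\leq(n-1)h$.

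Let $v$ and $w$ be the numbers of elements of $A\setminus Q$ inside and outside $[\min Q,\max Q]$. The gaps inside this interval have total deficiency $(|Q|-1)h+vk$. The total deficiency $E'$ of the other $w+2$ gaps therefore satisfies
\[
\max\{0,\;wk-2k^{1.06}\}\leq E'\leq(v+w)h-vk=wh-vq .
\]
This gives first $w\leq3k^{0.06}$, then $wh\leq k^{0.6}$, and finally $v=0$ and $E'\leq k^{0.6}$. So all gaps inside $[\min Q,\max Q]$ equal $q$.

Let $K=\lfloor k^{0.4}\rfloor$, and note that $K<|Q|$. Since $E'+(K+1)h<k$, the run $a_1,\dots,a_K$ is tight. Suppose that $i\geq1$ and $a_i<\min Q$, so that $i\leq w$. For $K/2\leq d\leq K-w-1$, both $a_{i+d}$ and $a_{i+d+1}$ lie in $Q$ and in the run, so Lemma \ref{lem:tight} gives
\[
a_{i+1}-a_i\equiv a_{i+d+1}-a_{i+d}=q\pmod d .
\]
Three consecutive values of $d$ in this range have least common multiple at least $K^3/16>k$. Hence $a_{i+1}-a_i=q$. The gaps to the right of $Q$ are handled by symmetry. Thus $a_{i+1}-a_i=q\leq m$ for $1\leq i<n$.
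\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F$ be the right side of \eqref{eq:main}. If a hitting set has size $n\leq F-1$, then $(n-1)m<N-2k+1$, and so
\[
E=(n-1)k-(N-2k+1)<(n-1)(k-m).
\]
This contradicts Proposition \ref{prop:equality}. Hence $f(N,k)\geq F$.

Let $D=\lfloor(N-1)/(k-1)\rfloor$, so that $D<p\leq m$. Suppose that the least prime factor $\ell$ of $m$ is at most $D$. Then $m$ is composite, so $\ell\leq\sqrt k$. We also have $N/k<\ell\leq D$, contrary to \eqref{eq:hyp}. So $m$ has no prime factor $\leq D$, and Lemma \ref{lem:upper} gives the required upper bounds.

It remains to exclude a hitting set $A$ of size $F$ when $m=k-1$ and $N\equiv1\pmod m$. Here $m$ divides $N-2k+1$, so such a set has $E=(n-1)(k-m)$. By Proposition \ref{prop:equality}, it lies in the class $1$ modulo $m$ and contains neither $1$ nor $N$. But $D=(N-1)/m$ is coprime to $m$, so the $k$-term progression $1,1+D,\dots,N$ meets this class only in $1$ and $N$. It therefore misses $A$.
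\end{proof}

\subsection{Values beyond the threshold}\hfill

\begin{proof}[Proof of Theorem \ref{thm:jump}]
Take $c=10^{-5}$ and $N=p(k-1)+R\leq k^2$. A $k$-term progression in $[N]$ has difference at most $p$. If the difference is less than $p$, then it contains one of the $k-1$ multiples of $p$ in $[N]$. If the difference is $p$, then it starts in $[R]$. Hence $f(N,k)\leq k-1+R$.

Let $A$ be a hitting set of least size $n$. Then $k/2\leq n\leq k-1+R$, and \eqref{eq:E} gives $E\leq k(R+g+1)$. Since $g\leq k^{0.525}$, Theorem \ref{thm:stab} applies. It gives $k-q=O(k/\log k)$ and $Z=O(k^2/\log k)$, so $|A\setminus Q|=O(k/\log k)$ by \eqref{eq:rest}. By Lemma \ref{lem:class}, every prime factor of $q$ exceeds $N/k\geq p-1$. As $q\leq k$, this means that $q=p$. Consequently
\[
Z\leq200\,g(R+g+2)\log k,\qquad|Q|\geq\frac{N+1-2Z}{p}-1\geq k-2-\frac{2Z}{p}.
\]
The $R$ progressions of length $k$ and difference $p$ lie in distinct classes modulo $p$, so $|A\setminus Q|\geq R-1$. Thus $n\geq k+R-3-2Z/p$, which proves the first claim.

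If $k=p$, then $Z=0$, so $Q$ is an entire class modulo $p$ in $[N]$. If this class meets $[R]$, then $|Q|=p$ and $|A\setminus Q|\geq R-1$. Otherwise $|Q|=p-1$ and $|A\setminus Q|\geq R$. In both cases $n\geq p-1+R$.
\end{proof}

\section{Polynomial sequences inside a hitting set}\label{sec:poly}

\noindent In this section and the next we assume the hypotheses of Theorem \ref{thm:stab}. In particular $n\geq\lfloor N/k\rfloor\geq k^{1/3}-1$. We set
\[
\lambda=\frac{10E}{n}\leq\frac{k}{1000\log k},\qquad\epsilon=\frac{2\lambda}{k}\leq\frac1{500\log k},
\]
and we let $L=\lceil100\log k\rceil$ and $M=\lfloor k^{1/4}\rfloor$. Our goal here is to find a progression of length $M+1$ in $A$. We first choose a point around which $A$ is sparse at every scale.

\begin{lemma}\label{lem:anchor}
There is an index $u\in[n/3,2n/3]$ with the following properties.
\begin{enumerate}
\item[(i)] The run $a_u,\dots,a_{u+L-1}$ is tight, and $e_u\leq\lambda$.
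\item[(ii)] We have $a_u+Mk\leq N$.
\item[(iii)] Every interval $[x,x+Jk]$ containing $a_u$ contains at most $(1+\epsilon)J+2$ elements of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an interval $I\subseteq\{0,\dots,n\}$ \emph{heavy} if $\sum_{i\in I}e_i>\lambda|I|$. If $E=0$ there are no heavy intervals. Otherwise, take a minimal family of heavy intervals that covers all of them. It covers no index more than twice, so its union has at most $2E/\lambda=n/5$ elements. We can therefore choose $u\in[n/3,2n/3]$ lying in no heavy interval.

Then (i) holds because $\lambda(L+1)<k$, and (ii) holds because $N+1-a_u\geq(n-u+1)(k-\lambda)$. For (iii), let $a_i,\dots,a_j$ be the elements of $A$ in the interval. Since $i\leq u\leq j$, we have
\[
Jk\geq a_j-a_i\geq(j-i)k-\lambda(j-i+1).
\]
Hence $j-i+1\leq Jk/(k-\lambda)+2\leq(1+\epsilon)J+2$.
\end{proof}

We fix such an index $u$. The next lemma is the first step in the proof of \cite[Lemma 2.2]{Korsky}.

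\begin{lemma}\label{lem:newton}
There is a polynomial $P(X)=\sum_{j=0}^t c_j\binom Xj$, with integers $c_j$, such that $1\leq t<5\log k$, $0<|c_t|\leq2^tk$, and $P(i)=a_{u+i}$ for $0\leq i<L$.
\end{lemma}

\begin{proof}
Put $x_i=a_{u+i}$ and $c_j=\Delta^jx_0$, where $\Delta$ is the forward difference. Then $x_i=\sum_{j<L}c_j\binom ij$ for $0\leq i<L$. For a prime $\ell$ and $0\leq i<L-\ell$, Lemma \ref{lem:tight} gives $\Delta^\ell x_i\equiv x_{i+\ell}-x_i\equiv0\pmod\ell$. So $c_j$ is divisible by every prime $\ell\leq j$.

On the other hand, $|c_j|\leq2^jk$ for $j\geq1$, since all gaps are at most $k$. For $j\geq5\log k$, the product of the primes up to $j$ is at least $e^{0.9j}>2^jk$, so $c_j=0$. Finally, $P$ is not constant because the $x_i$ are distinct.
\end{proof}

We now show that $P$ keeps taking values in $A$ after the tight run has ended. These later values need not be consecutive elements of $A$.

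\begin{proposition}\label{prop:propagate}
We have $P(0),\dots,P(M)\in A$. Moreover, $P$ permutes $\F_\ell$ for every prime $\ell\in(M/2,M]$.
\end{proposition}

\begin{proof}
Let $H(J)$ be the statement that $P(0),\dots,P(J-1)$ are distinct elements of $A$, with $a_u\leq P(i)\leq a_u+ik$ for $0\leq i<J$. Then $H(L)$ holds. We assume $H(J)$ for some $J\in[L,M]$ and prove $H(J+1)$. Let
\[
I=[a_u,a_u+Jk],\qquad S=(A\cap I)\setminus\{P(0),\dots,P(J-1)\}.
\]
By Lemma \ref{lem:anchor}, the integers in $I$ belong to $[N]$, and
\begin{equation}\label{eq:S}
|S|\leq\epsilon J+2\leq\frac{J}{40\log k}.
\end{equation}

Let $\ell\in(J/2,J]$ be a prime. Since $\ell>t$, we may reduce $P$ modulo $\ell$. Each class modulo $\ell$ contains a $k$-term progression inside $I$, so it meets $A\cap I$. Hence $P$ omits at most $|S|$ values in $\F_\ell$. But $(\ell-1)/t\geq J/(11\log k)>|S|$. So $P$ is not constant modulo $\ell$, and by Theorem \ref{thm:Wan} it permutes $\F_\ell$.

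Consider the progression $\{P(J-\ell)+i\ell:1\leq i\leq k\}$. It lies in $I$ by $H(J)$, so it contains some $b\in A$. We have $b\equiv P(J-\ell)\equiv P(J)\pmod\ell$. If $b=P(i)$ with $0\leq i<J$, then the permutation property gives $i\equiv J\pmod\ell$. Since $J<2\ell$, this means that $i=J-\ell$, which is impossible as $b>P(J-\ell)$. Therefore $b\in S$.

We have shown that every prime in $(J/2,J]$ divides
\[
\Pi=\prod_{b\in S}\big(P(J)-b\big).
\]
The identity $\Delta^{t+1}P=0$ gives $|P(J)|\leq2^{t+1}N$, so each factor has absolute value at most $k^6$. By \eqref{eq:S} we get $|\Pi|\leq e^{0.15J}$. The product of the primes in $(J/2,J]$ is at least $e^{J/3}$, so $\Pi=0$. Thus $P(J)\in S$, which gives $H(J+1)$.

The step $J=M$ yields both claims of the proposition.
\end{proof}

As in \cite{Korsky}, Hermite's criterion now rules out higher degrees.

\begin{lemma}\label{lem:linear}
We have $P(X)=a_u+qX$ for some integer $q\in[k-\lambda,k]$.
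\end{lemma}

\begin{proof}
Let $s=\lfloor M/t\rfloor\geq2k^{1/5}$. The $t$-th difference of $P$ with step $s$ equals $c_ts^t$. Since $P(0),\dots,P(M)\in[N]$, its absolute value is at most $2^tk^2$. Hence $t\leq10$, and so $c_t$ has at most four prime factors greater than $M/2$.

Suppose that $t\geq2$. By Theorem \ref{thm:PNT} there is a prime $\ell\in(M/2,M]$ with $\ell\equiv1\pmod t$ and $\ell\nmid c_t$. Let $j=(\ell-1)/t$, so that $1\leq j<\ell-1$. Since $P$ permutes $\F_\ell$, we have $\sum_{x\in\F_\ell}P(x)^j=\sum_{y\in\F_\ell}y^j=0$. However, $P^j$ has degree exactly $\ell-1$ over $\F_\ell$, so this sum equals $-(c_t/t!)^j\neq0$.

Hence $t=1$, and $q=a_{u+1}-a_u=k-e_u$ lies in $[k-\lambda,k]$.
\end{proof}

\section{Extending the progression in both directions}\label{sec:extend}

\noindent A linear polynomial permutes $\F_\ell$ for every prime $\ell$ not dividing its slope. We can therefore repeat the above count with much smaller primes, and this lets us come close to the ends of $[N]$.

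\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $Q$ be the maximal progression of difference $q$ that lies in $A$ and contains $a_u$. By Proposition \ref{prop:propagate} and Lemma \ref{lem:linear}, its length $J$ exceeds $M$. Put
\[
h=k-q,\qquad Y=\lfloor10(\epsilon J+2)\log k\rfloor .
\]
Then $Y\leq J$. Moreover, $\epsilon J\leq\epsilon n=20E/k$, so $hY\leq Z$.

Let $x=\max Q+q$, and suppose for a contradiction that $x+hY\leq N$. By the maximality of $Q$ we have $x\notin A$. Let
\[
I=[\min Q,\;\min Q+Jk],\qquad S=(A\cap I)\setminus Q .
\]
Lemma \ref{lem:anchor}(iii) gives $|S|\leq\epsilon J+2$.

For each prime $\ell\leq Y$ not dividing $q$, consider the progression
\[
T_\ell=\{x-q\ell+i\ell:1\leq i\leq k\}.
\]
We have $x-q\ell\geq\min Q$, and the last term $x+h\ell$ is at most both $N$ and $\min Q+Jk$. So $T_\ell\subseteq[N]\cap I$. Since $2q>k$, the only term of $T_\ell$ congruent to $x$ modulo $q$ is $x$ itself. Thus $T_\ell$ misses $Q$, and it must contain some $b\in S$. This element satisfies $\ell\mid x-b$.

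It follows that every prime up to $Y$ divides the non-zero integer $q\prod_{b\in S}(x-b)$. By Theorem \ref{thm:PNT},
\[
0.9\,Y\leq(1+2|S|)\log k\leq(2\epsilon J+5)\log k,
\]
which contradicts the choice of $Y$. Hence $x+hY\geq N+1$, and so $\max Q\geq N+1-q-Z$.

The reflection $x\mapsto N+1-x$ preserves hitting sets and property (iii) of Lemma \ref{lem:anchor}. Applying the same argument to the reflected set gives $\min Q\leq q+Z$.
\end{proof}

\section{Final remarks}\label{sec:remarks}

\noindent Let us translate the results into the language of \cite{LRC}. Write $W(k,r)$ for the van der Waerden number $w(k,2,\dots,2)$ with $r$ colours. A colour class with no $2$-term progression has at most one element, so $W(k,r)$ is the least $N$ with $f(N,k)\geq r$.

Let $k$ be large, let $4\leq r\leq p$, and let $j\geq0$ be least such that $k-j$ has no prime factor less than $r$. Suppose that $j\geq2$. Then
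\[
W(k,r)=rk-(r-2)j\qquad\text{if }(r-2)j<k\text{ or }r\geq2\sqrt k .
\]
Indeed, let $N_0$ be the right side and let $N\in\{N_0-1,N_0\}$. Then $N\leq r(k-1)$, and either $N\geq(r-1)k$ or $N\geq k^{3/2}$. In both cases Theorem \ref{thm:main} applies with $m=k-j$, giving $f(N_0-1,k)=r-1$ and $f(N_0,k)=r$. The two conditions cover every $r\leq p$ when $k-p\leq\sqrt k/2$. Past the threshold, Theorem \ref{thm:jump} gives
\[
W(p,r)=(p-1)^2+r\qquad\text{for }p\leq r\leq p-1+cp/\log p .
\]

Finally, Theorem \ref{thm:jump} covers only the beginning of the transition. The upper bound $f(p(k-1)+R,k)\leq k-1+R$ holds for all $0\leq R<p$, and a matching lower bound would prove Korsky's conjecture \cite[Conjecture 1.3]{Korsky}. Our proof stops at $R$ of order $k/\log k$ in two places: it needs a tight run of length about $\log k$, and each element of $S$ contributes about $\log k$ to $\log|\Pi|$.

\begin{problem}
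Decide whether $f\big(p(k-1)+R,k\big)=k+R+o(k)$ uniformly for $0\leq R<p$.
\end{problem}

\appendix
\section{Background results}\label{app}

\noindent We use the prime number theorem for a fixed modulus, in the following form.

\begin{theorem}\label{thm:PNT}
For each fixed $t\geq1$, the sum of $\log\ell$ over the primes $\ell\leq x$ with $\ell\equiv1\pmod t$ is $(1+o(1))\,x/\varphi(t)$ as $x\to\infty$.
\end{theorem}

\noindent The bound on $k-p$ is the main result of \cite{BHP}.

\begin{theorem}[Baker, Harman, Pintz]\label{thm:BHP}
For all sufficiently large $x$, the interval $[x-x^{0.525},x]$ contains a prime.
\end{theorem}

\noindent The last result is from \cite{Wan}; an elementary proof is given in \cite{Turnwald}.

\begin{theorem}[Wan]\label{thm:Wan}
Let $\ell$ be a prime and let $P\in\F_\ell[X]$ have degree $t\geq1$. If $P$ does not permute $\F_\ell$, then $|P(\F_\ell)|\leq\ell-(\ell-1)/t$.
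\end{theorem}

\end{document}
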